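# SLICED AVERAGE VARIANCE ESTIMATION IN HIGH DIMENSIONS: THE STATISTICAL AND COMPUTATIONAL COST OF SLICING

Claude

*Autonomous unpublished manuscript*

We determine how slicing affects sliced average variance estimation (SAVE) when the dimension $p$ grows with the sample size $n$, and how much of the effect can be avoided. With $c$ points per slice, ordinary SAVE has a phase transition at $c\asymp p$. A cross-fitted version runs in polynomial time and needs only $nc\gg p^2$, up to logarithms. For every Gaussian regression that is invisible to sliced inverse regression (SIR), no low-degree polynomial of the unordered slices detects the signal below this threshold. Exhaustive search, however, succeeds with $n$ nearly linear in $p$. We then obtain the minimax rate when the SAVE eigenvalues are of order $\lambda$ and the inverse moments are $s$-Hölder, $1/4\le s\le1$. A data-driven choice of slices attains it in polynomial time once $n\gtrsim p\lambda^{-1-1/(4s)}$. A reduction from tensor PCA shows that, under the usual hardness conjecture, no polynomial-time estimator is consistent with a polynomially smaller sample.

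## 1. Introduction.

Sufficient dimension reduction replaces a covariate $x\in\mathbb R^p$ by a few linear combinations that retain all of its information about a response $Y$. A subspace $\mathcal S$ is a *dimension reduction subspace* if $Y\perp\!\!\!\perp x\mid P_{\mathcal S}x$, where $P_{\mathcal S}$ is the orthogonal projection. Let $x$ have mean $\mu$ and covariance $\Sigma$. Put $z=\Sigma^{-1/2}(x-\mu)$, and let $P$ project onto $\Sigma^{1/2}\mathcal S$. We work under the customary conditions

$$\mathbf E(z\mid Pz)=Pz,\tag{1.1}$$

$$\operatorname{Cov}(z\mid Pz)=I-P.\tag{1.2}$$

They imply that the matrices

$$\Lambda=\operatorname{Cov}\{\mathbf E(z\mid Y)\},\qquad M=\mathbf E\{I-\operatorname{Cov}(z\mid Y)\}^2$$

have ranges in $\Sigma^{1/2}\mathcal S$. SIR [14] estimates $\Lambda$ and SAVE [3] estimates $M$. Both sort the sample by $Y$ and cut it into $H$ slices of $c=n/H$ points. SAVE has the advantage of seeing symmetric regressions, for which $\Lambda=0$.

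For fixed $p$, the role of $c$ is understood. SIR is $\sqrt n$ consistent even with $c=2$ [7, 23]. Li and Zhu [15] asked whether SAVE shares this insensitivity. They showed that it does not, traced the failure to a bias of order $1/c$, and gave a correction. For growing $p$, the consistency threshold and minimax rates of SIR are known [8, 16, 17]. We know of no corresponding theory for SAVE. In particular, it has been unclear whether its sensitivity to slicing is a defect of one estimator or a feature of the problem.

We show that it is partly each, and that the unavoidable part is computational. The results are as follows.

1. Ordinary SAVE estimates $M+\gamma(I-\Lambda)$, where $\gamma=p/(c-1)$. When $c\ll p$, it loses every direction that SIR finds.
2. Suppose that the first informative inverse moment has order $k$. Low-degree polynomials of the unordered slices then detect dependence at the threshold $nc\asymp p^k$, up to logarithms. This is no restriction for SIR ($k=1$), but it is a severe one for SAVE ($k=2$).
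3. A cross-fitted SAVE estimates $\mathcal S$ in polynomial time down to $nc\asymp p^2$, and it selects $H$ from the data. An exhaustive version needs only $n\asymp p$, even with eight points per slice. Both statements are up to logarithms.
4. Over Hölder classes we find the minimax rate, with no logarithmic loss. Assuming the hardness of tensor PCA, we also find the exact exponent of the sample size needed by polynomial-time estimators of any form.

Two lines of work are closest to ours. For a fixed Gaussian regression, Damian et al. [4, 5] identified $p^{k/2}$ as the low-degree sample threshold, and [4] attains it with a U-statistic. The dependence on the link is left in the constants there, and $k=2$ shows no gap.

For many noisy matrices with a common subspace, Lei and Lin [11] proposed a debiased sum of squares. Lei, Zhang and Zhu [12] and Agterberg [1] gave low-degree evidence that efficient methods pay the square root of the number of matrices. Our factor $\sqrt H$ is the analogue of theirs, and our spectral start followed by a refinement follows [1, 22]. Their matrices have independent noise entries and their lower bounds use specially chosen signals. Here a slice covariance may have rank far below $p$, one lower bound holds for each given regression, and the other is a reduction.

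Section 2 studies fixed regressions. Section 3 constructs the estimators, and Section 4 establishes their optimality. All proofs are in the Appendix.

## 2. Asymptotic behavior of slicing methods.

Throughout, the observations are i.i.d., $Y$ has a continuous distribution function $F$, and $d=\dim\mathcal S$ is fixed and known. We write $\|\cdot\|$ for the operator norm, $\operatorname{av}_h$ for $H^{-1}\sum_{h=1}^H$, and $\rho(\mathcal S,\mathcal S')=\|P_{\mathcal S}-P_{\mathcal S'}\|$.

A *fixed Gaussian regression* has $x=z\sim N(0,I_p)$ and $Y\perp\!\!\!\perp z\mid t$, where $t=B^Tz$ and $B^TB=I_d$. The law of $(t,Y)$ does not depend on $n$ or $p$, and no smoothness is assumed.

### 2.1. *When does ordinary SAVE fail?*

Let $\hat C_h$ be the sample covariance in slice $h$, with divisor $c-1$, after standardization by the covariance of the whole sample. The slicing estimators are

$$\hat\Lambda=I-\operatorname{av}_h\hat C_h,\qquad \hat M_0=\operatorname{av}_h(I-\hat C_h)^2.$$

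**THEOREM 2.1.** *Consider a fixed Gaussian regression with $c\ge2$, $p\to\infty$ and $\min(H,n/p)/(\log n)^3\to\infty$. Let $\gamma=p/(c-1)$. Then*

$$\|\hat\Lambda-\Lambda\|=o_p(1),\qquad \|\hat M_0-M-\gamma(I-\Lambda)\|=o_p(1+\gamma).\tag{2.1}$$

*Consequently, the span of the $d$ leading eigenvectors of $\hat M_0$ behaves as follows.*

(a) *If $\gamma\to\gamma_0<\infty$, it is consistent when $M-\gamma_0\Lambda$ is positive definite on $\mathcal S$, and inconsistent when this matrix has a negative eigenvalue.*

(b) *If $\gamma\to\infty$, it is asymptotically orthogonal to the range of $\Lambda$.*

**REMARK 2.1.** The bias of order $1/c$ found in [15] thus has size $p/c$, and it subtracts the SIR matrix from the signal. Taking $c\to\infty$ does not suffice when $p$ grows.

### 2.2. *How well can any slicing method do?*

SIR, SAVE, the corrected SAVE of [15] and directional regression [13] use the responses only to form groups. We therefore consider the array of covariates in which the slices, and the points within each slice, are listed in uniformly random order. Let $\mathbb P$ be its law for a fixed Gaussian regression with uniformly distributed $B$. Let $\mathbb Q$ be its law when $Y$ is independent of $z$, so that all entries are independent $N(0,1)$.

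Let $\mathbf h_j$ be the vector of orthonormal Hermite polynomials of total degree $j$, viewed as a symmetric tensor. Put $\zeta_j(y)=\mathbf E\{\mathbf h_j(t)\mid Y=y\}$. Let $k$ be the least $j\ge1$ with $\zeta_j\ne0$; this is the generative exponent of [5]. Thus $k=1$ when $\Lambda\ne0$, and $k=2$ when $\Lambda=0$ and $M\ne0$.

**THEOREM 2.2.** *Consider any fixed Gaussian regression in which $Y$ depends on $t$, and let $c\ge2$.*

(a) *If $nc\,(D+\log n)^{6k}=o(p^k)$, then, uniformly over polynomials $f$ of degree at most $D$ in the array,*

$$|\mathbf E_{\mathbb P}f-\mathbf E_{\mathbb Q}f|\le o(1)\,(\operatorname{Var}_{\mathbb Q}f)^{1/2}.$$

(b) *Let $U$ be the average of $\langle\mathbf h_k(z_i),\mathbf h_k(z_j)\rangle$ over all pairs $i\neq j$ in a common slice. If $H\to\infty$ and $nc/p^k\to\infty$, then $U$ converges in probability to $\mathbf E|\zeta_k(Y)|^2>0$ under $\mathbb P$, and to $0$ under $\mathbb Q$.*

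**REMARK 2.2.** Part (a) is the standard low-degree criterion for computational hardness [10]. With known standardization, it covers traces of powers of the matrices named above and of their polynomial bias corrections. It does not cover every efficient algorithm, nor methods that use the order of the slices, for example by merging neighbors. Theorem 4.2 removes both restrictions, at the price of a conjecture and a worst case over regressions.

## 3. Cross-fitting and the choice of slices.

### 3.1. *The estimators.*

Let $\mathcal H$ be a set of at most $2p$ integers $H$ such that $8H$ divides $n$. For each $H\in\mathcal H$, split every slice uniformly at random into four folds of $c/8$ disjoint pairs. Let $S_{fh}$ be the average of $(x_i-x_j)(x_i-x_j)^T/2$ over the pairs in fold $f$ of slice $h$. Let $\hat\Sigma$ be the sample covariance, with divisor $n/2$, of all points in folds 1 and 2. Put $D_{fh}=S_{fh}-\hat\Sigma$.

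The cross-fitted SAVE matrix is

$$\hat M=\operatorname{av}_hD_{1h}D_{2h}.$$

Let $W_H$ consist of its $d$ leading left singular vectors. For any $p\times d$ matrix $W$ with orthonormal columns, define

$$G_h=W^TD_{3h}W,\qquad \Psi=\operatorname{av}_hD_{4h}WG_h,$$

$$\nu=\Big(\frac pn\operatorname{av}_h\|G_h\|^2\Big)^{1/2}+\frac pn\max_h\|G_h\|.$$

The *score* of the candidate $(H,W)$ is $\sigma_d(\Psi)/\nu$, where $\sigma_d$ is the $d$th singular value and $0/0=0$. From a list of candidates, choose one with the largest score and report $\hat\Sigma^{-1}\operatorname{col}(\Psi)$. We use two lists.

- The *spectral estimator* $\hat{\mathcal S}$ uses the candidates $(H,W_H)$ with $H\in\mathcal H$. It is computable in polynomial time.
- The *exhaustive estimator* $\tilde{\mathcal S}$ uses all $(H,W)$ with $H\in\mathcal H$ and $W$ in an operator-norm $\eta$-net of size at most $(3/\eta)^{pd}$. Here $\eta$ is a small constant depending only on $d$ and on the constant $K$ below.

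The score can be trusted because the signal part of $\Psi$ lies in $\Sigma\mathcal S$ for every candidate, good or bad, while $\nu$ bounds the rest.

### 3.2. *Convergence rates.*

Put $m(y)=\mathbf E(x\mid Y=y)-\mu$ and $\Gamma(y)=\operatorname{Cov}(x\mid Y=y)-\Sigma$. For a uniformly chosen ordered pair $i\ne j$ in a uniformly chosen slice, let

$$\omega_H=\mathbf E\{\|\Gamma(Y_i)-\Gamma(Y_j)\|_F^2+|m(Y_i)-m(Y_j)|^4\}.$$

Let $\kappa(y)$ be the least number such that $\mathbf E[\exp\{(u^T(x-\mu))^2/\kappa(y)^2\}\mid Y=y]\le2$ for all unit vectors $u$.

**THEOREM 3.1.** *Assume* (1.1), (1.2), $\log n\le p$ *and the following conditions:*

(1) *$K^{-1}I\preceq\Sigma\preceq KI$, and $\lambda\le\lambda_d(M)\le\lambda_1(M)\le K\lambda$ for some $\lambda\in(0,1]$.*

(2) *$\mathbf E\{\kappa(Y)^8\,1(\kappa(Y)>\kappa)\}\le n^{-2}$ for some $\kappa\ge1$.*

*For each $\alpha\in(0,1)$ there are $\epsilon,C>0$, depending only on $K,d,\alpha$, with the following property. Take any $H\in\mathcal H$ with $\omega_H\le\epsilon\lambda$, and set*

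$$r_H=\sqrt{\frac p{n\lambda}}+(1+\lambda\log H)\frac{\sqrt{pH}}{n\lambda}.$$

*Then $\rho(\tilde{\mathcal S},\mathcal S)\le C\kappa^Cr_H$ with probability at least $1-\alpha$. The same bound holds for $\hat{\mathcal S}$ provided that*

$$n\lambda\ge C\kappa^C\,p\sqrt H.\tag{3.1}$$

The estimators need not know which $H$ is good. Taking $\mathcal H=\{H\}$ instead gives methods of the kind considered in Section 2.2.

**COROLLARY 3.1.** *Consider a fixed Gaussian regression with $\operatorname{rank}M=d$. Let $\mathcal H=\{H\}$, $H\to\infty$, $8\mid c$ and $\log n\le p$. For a sufficiently large constant $C$, $\tilde{\mathcal S}$ is consistent if $n\ge p(\log n)^C$, and $\hat{\mathcal S}$ is consistent if $nc\ge p^2(\log n)^C$.*

**REMARK 3.1.** Take $Y=(\beta^Tz)^2+\varepsilon$ with independent normal error, which is Model 2 of [15], and let $c=8$. Up to logarithms, the unordered slices determine $\beta$ from $p$ observations. Low-degree methods need $p^2$ observations, and $\hat{\mathcal S}$ needs no more than that.

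## 4. Optimality among all estimators.

Let $\mathcal P(p,s,\lambda)$ consist of the laws with a $d$-dimensional dimension reduction subspace that satisfy (1.1), (1.2), condition (1) of Theorem 3.1, $\kappa(y)\le K$, and

$$\|\Gamma(y)-\Gamma(y')\|+|m(y)-m(y')|\le K|F(y)-F(y')|^s.$$

Here $K$ is fixed and exceeds a sufficiently large absolute constant. As $M$ has rank $d$, it identifies $\mathcal S$. In this section we keep the largest subsample whose size $n'$ is a power of two, and let $\mathcal H$ contain all powers of two up to $n'/8$. Neither estimator uses $s$ or $\lambda$.

### 4.1. *The minimax rate.*

Define

$$R=\min\Big\{1,\ \sqrt{\frac p{n\lambda}}+\frac{\sqrt p}{n\lambda^{1+1/(4s)}}\Big\}.$$

**THEOREM 4.1.** *Let $1/4\le s\le1$, $0<\lambda\le1/100$ and $p\ge\max(2d,\log n)$. For each $\alpha\in(0,1)$ there is $C=C(K,d,\alpha)$ such that the following statements hold.*

(a) *For every law in $\mathcal P(p,s,\lambda)$, $\Pr\{\rho(\tilde{\mathcal S},\mathcal S)>CR\}\le\alpha$.*

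(b) *The same holds for $\hat{\mathcal S}$ if $n\ge Cp\lambda^{-1-1/(4s)}$.*

(c) *For every estimator $\check{\mathcal S}$, some law in $\mathcal P(p,s,\lambda)$ has $\Pr\{\rho(\check{\mathcal S},\mathcal S)\ge R/C\}\ge1/4$.*

### 4.2. *What can be done in polynomial time?*

We use the standard hardness assumption for tensor PCA [18]. As usual, algorithms may perform real arithmetic and draw uniform and normal variables.

**HYPOTHESIS T.** *Fix any $r\ge3$ and $\delta>0$. Let $Z\in(\mathbb R^N)^{\otimes r}$ have independent $N(0,1)$ entries, and let $\xi$ be uniform on $\{\pm1\}^N$ and independent of $Z$. No randomized polynomial-time test of $Z$ against $N^{-r/4-\delta}\xi^{\otimes r}+Z$ has type I error $O(N^{-r})$ and type II error $o(1)$.*

Brennan and Bresler [2] derive this hardness from the partite hypergraphic planted clique conjecture.

**THEOREM 4.2.** *Assume Hypothesis* T. *Let $1/4\le s\le1$, $\lambda=p^{-a}$ and $n=\lceil p^b\rceil$, where $a,b>0$ and*

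$$b<1+a+\frac a{4s}.$$

*Then no randomized polynomial-time estimator $\check{\mathcal S}$ satisfies $\Pr\{\rho(\check{\mathcal S},\mathcal S)\le1/2\}\ge1/2$ throughout $\mathcal P(p,s,\lambda)$ for all large $p$.*

**REMARK 4.1.** Put $H_*=\lambda^{-1/(2s)}$, the number of slices needed to resolve the signal. Consistent estimation is possible exactly when

$$n\lambda\gg p+\sqrt{pH_*}.$$

Under Hypothesis T, the polynomial-time threshold is, up to a factor $p^{o(1)}$,

$$n\lambda\asymp p\sqrt{H_*}.$$

Above it, efficient computation costs nothing in rate. For example, when $s=1$ and $\lambda=1/p$, the two sample sizes are $p^2$ and $p^{9/4}$. The gap is present already for $d=1$. The laws constructed for Theorem 4.2 have $x$ normal given $Y$ and satisfy (1.1) and (1.2) exactly, although $x$ is not marginally normal.

## APPENDIX

Given the responses, the covariates are independent, each with its own conditional law. Sorting and random splitting preserve this property. By (1.1) and (1.2), $m(y)$ and the range of $\Gamma(y)$ lie in $V=\Sigma\mathcal S$. Write $\Gamma_i=\Gamma(Y_i)$, $m_i=m(Y_i)$ and $M_x=\mathbf E\,\Gamma(Y)^2$. Let $\bar\Gamma_h$ be the average of the $\Gamma_i$ in slice $h$. Bernstein's inequality and net arguments are used as in [21].

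**LEMMA A.1.** *Let $(i,j)$ be the random pair in the definition of $\omega_H$.*

(a) *$\mathbf E|F(Y_i)-F(Y_j)|^2\le H^{-2}$.*

(b) *For $r\ge1$ and a fixed vector-valued $f$ with $\mathbf E|f(Y)|^r<\infty$, we have $\mathbf E|f(Y_i)-f(Y_j)|^r\to0$ as $H\to\infty$, uniformly in $c\ge 2$.*

(c) *$\mathbf E\|\operatorname{av}_h\bar\Gamma_h^2-M_x\|\le\omega_H+(\mathbf E\|\Gamma(Y)\|_F^4/n)^{1/2}$.*

PROOF. On the scale of $F$, the width of a slice is $\mathrm{Beta}(c-1,n-c+2)$. Its second moment is at most $c^2/n^2$, which gives (a). This implies (b) for Lipschitz functions of $F(Y)$. Such functions are dense in $L^r$, and each of $Y_i,Y_j$ has the law of $Y$, so (b) follows. For (c), use

$$\operatorname{av}_h\bar\Gamma_h^2=\frac1n\sum_i\Gamma_i^2-\frac1n\sum_h\sum_{i\in\text{slice }h}(\Gamma_i-\bar\Gamma_h)^2$$

and Jensen's inequality. □

In particular, $\omega_H\to0$ as $H\to\infty$ in every fixed Gaussian regression.

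### A.1. *Proofs of the theorems in Section 2.*

PROOF OF THEOREM 2.1. We first treat the slice covariances $C_h$ of the $z_i$, before sample standardization. Condition on $\mathcal G=\sigma\{(t_i,Y_i):i\le n\}$, and work on the event $\max_i|t_i|^2\le C\log n$, whose probability tends to one.

Use coordinates adapted to $\mathcal S\oplus\mathcal S^\perp$. A Helmert transformation gives

$$C_h=[T_h,Z_h]^T[T_h,Z_h]/(c-1).$$

Here $T_h$ is $\mathcal G$-measurable, and the $Z_h$ are independent standard normal $(c-1)\times(p-d)$ matrices. Put $a_h=T_h^TT_h/(c-1)$. The Wishart moment formulas yield $\mathbf E(C_h\mid\mathcal G)=a_h\oplus I$ and

$$\mathbf E\{(I-C_h)^2\mid\mathcal G\}=\Big\{(I-a_h)^2+\frac{p-d}{c-1}a_h\Big\}\oplus\frac{\operatorname{tr}a_h+p-d+1}{c-1}I.\tag{A.1}$$

Identify matrices supported on $\mathcal S$ with $d\times d$ matrices. Given the responses, $a_h$ has mean $I+\bar\Gamma_h$ plus the average of $(m_i-m_j)(m_i-m_j)^T/2$ over pairs in the slice. By the Efron–Stein inequality, its total variance is at most $Cc^{-2}\sum_i\mathbf E(|t_i|^4\mid Y_i)$, with the sum taken over the slice. Hence

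$$\mathbf E\operatorname{av}_h\|a_h-I-\bar\Gamma_h\|_F^2\le C(\omega_H+1/c).$$

Conditional independence of the slices, $\mathbf E\Gamma=-\Lambda$ and Lemma A.1 now give

$$\operatorname{av}_ha_h=I-\Lambda+o_p(1),\qquad \operatorname{av}_h(I-a_h)^2=M+o_p(1)+O_p(c^{-1/2}).$$

Since $c^{-1/2}\le(1+\gamma)/\sqrt p$, the average of (A.1) is $M+\gamma(I-\Lambda)+o_p(1+\gamma)$.

For independent positive semidefinite $p\times p$ matrices $X_h$, Rudelson's symmetrization argument [19] gives

$$\mathbf E\|\operatorname{av}_h(X_h-\mathbf EX_h)\|\le C\{(v\|\operatorname{av}_h\mathbf EX_h\|)^{1/2}+v\},\qquad v=\frac{\log(2p)}H\,\mathbf E\max_h\|X_h\|.$$

Gaussian norm bounds show that $\mathbf E(\max_h\|C_h\|^j\mid\mathcal G)\le C\{(1+\gamma)\log n\}^j$ for $j=1,2$. Also, $(1+\gamma)/H\le1/H+2p/n=o((\log n)^{-3})$. Applying the inequality conditionally to $C_h$ and $C_h^2$ gives errors $o_p(1)$ and $o_p(1+\gamma)$, respectively.

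Finally, $\hat C_h=\Omega C_h\Omega$ with $\|\Omega-I\|=o_p(1)$. The matrix $\operatorname{av}_hC_h\Omega^2C_h$ lies between $(1\pm o_p(1))\operatorname{av}_hC_h^2$ in the Loewner order. Standardization therefore preserves both error bounds, and (2.1) follows.

The consistency assertion follows from the Davis–Kahan theorem. For the others, note that $M-\gamma\Lambda$ has rank at most $d$. Hence the $d$ leading eigenvalues of $(\hat M_0-\gamma I)/(1+\gamma)$ are at least $-o_p(1)$. Their eigenvectors are thus asymptotically orthogonal to every eigenvector of the limit with a negative eigenvalue. When $\gamma\to\infty$, that limit is $-\Lambda$. □

PROOF OF THEOREM 2.2. (a) The Hermite polynomials $h_\alpha$ of the whole array form an orthonormal basis under $\mathbb Q$. By the Cauchy–Schwarz inequality, it suffices to prove

$$\sum_{l=1}^D\ \sum_{|\alpha|=l}(\mathbf E_{\mathbb P}h_\alpha)^2\to0.$$

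Let $(y_i)$ be the responses in the order of the array, and let $(B',(y_i'))$ be an independent copy of $(B,(y_i))$. We have $\mathbf E\{\mathbf h_j(z)\mid Y,B\}=B^{\otimes j}\zeta_j(Y)$. With $O=B^TB'$, put

$$b_{ij}=\langle\zeta_j(y_i),O^{\otimes j}\zeta_j(y_i')\rangle.$$

By conditional independence, the inner sum above equals $\mathbf Ea_l$, where $a_l$ is the coefficient of $w^l$ in

$$\prod_{i=1}^n\{1+u_i(w)\},\qquad u_i(w)=\sum_{j=k}^lb_{ij}w^j.$$

It vanishes for $l<k$.

We bound $a_l$ through two power sums, in the spirit of [6]. Set

$$V_j=\Big|\sum_ib_{ij}\Big|+\Big(\sum_ib_{ij}^2\Big)^{1/2},\qquad \Theta=\max_{k\le j\le l}V_j^{1/j}.$$

If $\Theta=0$, then $a_l=0$. Otherwise, on the circle $|w|=1/(2\Theta)$ we have $|\sum_iu_i|\le1$ and $\sum_i|u_i|^2\le1$. Since $|1+u|\le\exp(\operatorname{Re}u+|u|^2/2)$, Cauchy's estimate gives

$$|a_l|\le5(2\Theta)^l.\tag{A.2}$$

Let $\ell=\lceil D+\log n\rceil+1$, and let $\|\cdot\|_\ell$ denote the $L^\ell$ norm. Below, $j\le D$, and $C$ depends only on $d$. Each entry of $O$ is distributed as a coordinate of a uniform unit vector, so

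$$\big\|\,\|O\|^j\big\|_\ell\le(C\ell/\sqrt p)^j.$$

Jensen's inequality and Gaussian hypercontractivity give $\|\zeta_j(Y)\|_\ell\le(C\ell)^{j/2}$. As $n^{1/\ell}\le e$, the same bound, with a larger $C$, holds for $\max_i|\zeta_j(y_i)|$. By independence, the quantity

$$b_*=\|O\|^j\max_i|\zeta_j(y_i)|\max_i|\zeta_j(y_i')|$$

therefore satisfies $\|b_*\|_\ell\le(C\ell^2/\sqrt p)^j$. It bounds every $|b_{ij}|$.

Condition on everything except the listing order of the first array. Expose the permutation of slices one entry at a time, and then the permutations within slices. Exchanging two slices changes $\sum_ib_{ij}$ by at most $4cb_*$. Exchanging two points changes it by at most $4b_*$. These numbers bound the martingale differences. By Azuma's inequality, the centered sum has conditional $L^\ell$ norm at most

$$C\sqrt{\ell(Hc^2+n)}\,b_*\le C'\sqrt{\ell nc}\,b_*.$$

Its conditional mean is $n\langle\bar\zeta_j,O^{\otimes j}\bar\zeta_j'\rangle$, where the bars denote averages over the full samples. These are averages of i.i.d. centered vectors. The Marcinkiewicz–Zygmund inequality gives $\|\bar\zeta_j\|_\ell\le C\sqrt{\ell/n}\,(C\ell)^{j/2}$. Combining these bounds with $(\sum_ib_{ij}^2)^{1/2}\le\sqrt n\,b_*$, we obtain

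$$\|V_j\|_\ell\le\sqrt{nc}\,(C\ell^3/\sqrt p)^j.$$

Since $l/j\le\ell$ and $j\ge k$, it follows that $\mathbf E\Theta^l\le l\,\upsilon^l$, where $\upsilon=C\ell^3(nc)^{1/(2k)}/\sqrt p$. The hypothesis says that $\upsilon\to0$. By (A.2), $\sum_l\mathbf Ea_l\le5\sum_{l\ge1}l(2\upsilon)^l\to0$.

(b) Fix $B$. Expand a unit linear functional of $\mathbf h_k(z)$ in Hermite polynomials of $t$ and of the independent complement. By the Cauchy–Schwarz inequality, its second moment given $t$ is at most $\sum_{j\le k}|\mathbf h_j(t)|^2$. Let $v_i$ be the expectation of this bound given $Y_i$. The conditional covariance of $\mathbf h_k(z_i)$ has norm at most $v_i$ and trace at most $v_ip^k$.

Hoeffding's decomposition bounds the conditional variance of $n(c-1)U$ by

$$4\sum_iv_i\Big|\sum_{j\sim i}\zeta_k(Y_j)\Big|^2+2p^k\sum_i\sum_{j\sim i}v_iv_j,$$

where $j\sim i$ means that $j\ne i$ is in the same slice. All moments of $v_i$ and $\zeta_k(Y_i)$ are finite. The expected conditional variance of $U$ is thus $O(1/n+p^k/(nc))$.

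The conditional mean of $U$ is $n^{-1}\sum_i|\zeta_k(Y_i)|^2$ minus the average of $|\zeta_k(Y_i)-\zeta_k(Y_j)|^2/2$ over pairs. Lemma A.1(b) completes the proof under $\mathbb P$. Under $\mathbb Q$ the same calculation applies with $\zeta_k=0$. □

### A.2. *Proofs of the results in Section 3.*

Here $a\lesssim b$ means $a\le C\kappa^Cb$, with $C$ depending only on $K,d,\alpha$. Constants $C_0,C_1$ depend only on $K,d$. We discard a bounded number of events, each with probability at most a small multiple of $\alpha$.

Let $\mathcal F$ be generated by the responses and the random splits. Write

$$S_{fh}=\Sigma+A_{fh}+E_{fh},\qquad A_{fh}=\mathbf E(S_{fh}\mid\mathcal F)-\Sigma,\qquad \Delta=\hat\Sigma-\Sigma.$$

The matrix $A_{fh}$ is the average over its pairs of

$$\{\Gamma_i+\Gamma_j+(m_i-m_j)(m_i-m_j)^T\}/2.\tag{A.3}$$

In particular, its range lies in $V$.

**LEMMA A.2.** *Condition on $\mathcal F$, and suppose that $\max_i\kappa(Y_i)\le\kappa$. Let the matrices $L_h$ have at most $p$ columns and be jointly independent of fold $f$. For $u\ge p$, with probability at least $1-2e^{-u}$,*

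$$\|\operatorname{av}_hE_{fh}L_h\|\le C\kappa^2\Big\{\sqrt{\frac un}\,\|\operatorname{av}_hL_h^TL_h\|^{1/2}+\frac un\max_h\|L_h\|\Big\},$$

*where $C$ is absolute. For each $h$, with the same probability, $\|E_{fh}\|\le C\kappa^2(\sqrt{u/c}+u/c)$.*

PROOF. Condition also on the $L_h$. For unit vectors $v,v'$, the variable $v^T(\operatorname{av}_hE_{fh}L_h)v'$ is an average of $n/8$ independent centered variables. Those from slice $h$ have subexponential norm at most $C\kappa^2|L_hv'|$. Apply Bernstein's inequality at level $6u$, and take a union bound over two $1/4$-nets, each of size at most $9^p$. The second assertion is the case of one slice. □

PROOF OF THEOREM 3.1. Since $\rho\le1$, we may assume that $r_H\le1/(C\kappa^C)$ for any required $C$. In particular, $n\lambda/p$ exceeds any required $C\kappa^C$. From $M=\Sigma^{-1/2}\mathbf E(\Gamma\Sigma^{-1}\Gamma)\Sigma^{-1/2}$, the $d$ nonzero eigenvalues of $M_x$ lie in $[\lambda/K^2,K^3\lambda]$.

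Condition (2) gives $\max_i\kappa(Y_i)\le\kappa$ with probability at least $1-1/n$. On this event, $\|A_{fh}\|\lesssim1$. Since $\|\Gamma(y)\|\le\kappa(y)^2+K$ and $\mathbf E\|\Gamma\|_F^2=\operatorname{tr}M_x$, condition (2) also gives $\mathbf E\|\Gamma\|_F^4\lesssim\lambda$.

*Step 1: the covariance.* We show that, simultaneously over $\mathcal H$,

$$\|\Delta\|\lesssim\sqrt{p/n}.\tag{A.4}$$

Let $\mathcal I$ index folds 1 and 2. Given $\mathcal F$, the averages over $\mathcal I$ of $x_i-\mu$ and $(x_i-\mu)(x_i-\mu)^T$ are within $C\kappa^2\sqrt{p/n}$ of their means. This follows from the argument of Lemma A.2. Those means differ from $0$ and $\Sigma$ by the averages over $\mathcal I$ of the centered functions $m$ and $\Gamma+mm^T$.

The set $\mathcal I$ can be generated by matching the points of each slice at random and keeping one from each match. For a centered vector-valued $f$, this gives

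$$\mathbf E\Big|\frac2n\sum_{i\in\mathcal I}f(Y_i)\Big|^2\le\frac3n\mathbf E|f(Y)|^2.$$

Both functions have second moment $\lesssim1$. Markov's inequality and $|\mathcal H|\le2p$ prove (A.4).

*Step 2: every candidate.* Put $\Psi_0=\operatorname{av}_hA_{4h}WG_h$. Its range lies in $V$, and

$$\Psi-\Psi_0=\operatorname{av}_hE_{4h}WG_h-\Delta W\operatorname{av}_hG_h.$$

For either list, $WG_h$ is determined by $\mathcal F$ and folds 1–3. There are at most $2p(3/\eta)^{pd}$ candidates. Apply Lemma A.2 with $u=Cp$, a union bound and (A.4). Simultaneously for all candidates,

$$\|\Psi-\Psi_0\|\lesssim\nu.\tag{A.5}$$

*Step 3: the signal.* Now fix the $H$ in the statement. By (A.3) and Jensen's inequality, $\mathbf E\operatorname{av}_h\|A_{fh}-\bar\Gamma_h\|_F^2\le2\omega_H$. Choose $\epsilon$ small in terms of $\eta$ and $\alpha$. Markov's inequality and Lemma A.1(c) give

$$\max_f\operatorname{av}_h\|A_{fh}-\bar\Gamma_h\|^2\le\eta^2\lambda,\qquad\|\operatorname{av}_h\bar\Gamma_h^2-M_x\|\le\eta\lambda.$$

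Since $\|\bar\Gamma_h\|^2\le\operatorname{tr}\bar\Gamma_h^2$, for all $f,f'$ we obtain

$$\operatorname{av}_h\|A_{fh}\|^2\le C_0\lambda,\qquad\|\operatorname{av}_hA_{fh}A_{f'h}-M_x\|\le C_0\eta\lambda.\tag{A.6}$$

*Step 4: a good candidate.* We claim that the list contains some $(H,W)$ such that $W$ is independent of folds 3 and 4 given $\mathcal F$, and

$$\|W-U\|\le C_1\eta\tag{A.7}$$

for an orthonormal basis $U$ of $V$. For the exhaustive list this holds by construction.

For the spectral list, expand $\hat M$ using $D_{fh}=A_{fh}+E_{fh}-\Delta$. By Lemma A.2, (A.4) and (A.6), all terms except $\operatorname{av}_hA_{1h}A_{2h}$ and $\operatorname{av}_hE_{1h}E_{2h}$ have norm $\lesssim\sqrt{\lambda p/n}+p/n$.

Since $\log H\le p$, Lemma A.2 gives $\max_h\|E_{2h}\|\lesssim\sqrt{p/c}+p/c$. We also have

$$\|\operatorname{av}_hE_{2h}^2\|\lesssim p/c.$$

For $c\ge p$ this follows from the preceding bound. For $c<p$, use

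$$E_{2h}^2\preceq2\|S_{2h}\|S_{2h}+2(\Sigma+A_{2h})^2,$$

together with $\max_h\|S_{2h}\|\lesssim p/c$ and $\|\operatorname{av}_hS_{2h}\|\lesssim1$. Lemma A.2 with $f=1$ and $L_h=E_{2h}$ now yields

$$\|\operatorname{av}_hE_{1h}E_{2h}\|\lesssim\frac{p\sqrt H}n+\Big(\frac{p\sqrt H}n\Big)^2.$$

Under (3.1), therefore, $\|\hat M-M_x\|\le2C_0\eta\lambda$. Since $\|(I-P_V)W_H\|\le\|(I-P_V)\hat M\|/\sigma_d(\hat M)$, (A.7) holds for $W_H$.

*Step 5: its score.* For this candidate,

$$G_h=W^TA_{3h}W+W^TE_{3h}W-W^T\Delta W.$$

By (A.6) and (A.7), the first term contributes to $\Psi_0$ a matrix within $C(K,d)\eta\lambda$ of $M_xU$. We fix $\eta$ so that this distance is at most $\lambda/(4K^2)$.

Given $\mathcal F$ and $W$, the matrices $W^TE_{3h}W$ are independent and centered, with second moments $\lesssim1/c$. Their contribution to $\Psi_0$ is thus $\lesssim\sqrt{\lambda/n}$. The last term contributes $\lesssim\sqrt{\lambda p/n}$. Hence $\sigma_d(\Psi_0)\ge\lambda/(2K^2)$.

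Markov's inequality, and Bernstein's inequality applied to the $d^2H$ entries, give

$$\operatorname{av}_h\|G_h\|^2\lesssim\lambda+1/c,\qquad\max_h\|G_h\|\lesssim1+\log(2H)/c.$$

Put $v=\sqrt{pH}/(n\lambda)\le1$. Then

$$\nu/\lambda\lesssim\sqrt{p/(n\lambda)}+v+v^2\lambda\log(2H)\lesssim r_H.$$

By (A.5) and the smallness of $r_H$, this candidate has score at least $1/(C\kappa^Cr_H)$.

The selected candidate has at least this score. For it, (A.5) gives

$$\rho(\operatorname{col}\Psi,V)\le\frac{\|(I-P_V)\Psi\|}{\sigma_d(\Psi)}\lesssim\frac\nu{\sigma_d(\Psi)}\lesssim r_H.$$

Finally, $\mathcal S=\Sigma^{-1}V$. Condition (1) and (A.4) show that $\rho(\hat\Sigma^{-1}\operatorname{col}\Psi,\mathcal S)\lesssim r_H+\sqrt{p/n}\lesssim r_H$. □

PROOF OF COROLLARY 3.1. For every unit vector $u$,

$$\mathbf E\{e^{(u^Tz)^2/8}\mid Y\}\le\sqrt2\,\mathbf E\{e^{|t|^2/4}\mid Y\}.$$

The right side is integrable. By Jensen's inequality, $\kappa(Y)^2$ is at most eight times the larger of one and its binary logarithm. So $\kappa(Y)^2$ has an exponential tail, and condition (2) holds with $\kappa=C\sqrt{\log n}$.

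Here $\lambda$ is constant, $\omega_H\to0$, and $r_H\le C\log n\sqrt{p/n}$. Condition (3.1) follows from $nc\ge p^2(\log n)^C$ for large $C$. Apply Theorem 3.1 with arbitrary $\alpha$. □

### A.3. *Proofs of the theorems in Section 4.*

Both lower bounds use a uniform response on $[0,1]$ and the random-sign construction familiar from nonparametric testing [9]. For $\varepsilon\in\{\pm1\}^H$, define

$$g(y)=\varepsilon_h\sin(2\pi Hy),\qquad (h-1)/H<y\le h/H.$$

Then $\mathbf Eg=0$, $\mathbf Eg^2=1/2$ and $|g(y)-g(y')|\le2\pi H^s|y-y'|^s$. We call these intervals cells.

PROOF OF THEOREM 4.1. For (a) and (b), take $\kappa=K$. Lemma A.1(a) gives $\omega_H\le CH^{-2s}$. Hence $\omega_H\le\epsilon\lambda$ for a power of two $H\asymp\lambda^{-1/(2s)}$, and $\lambda\log H$ is bounded.

We may assume that $R$ is small. Since $1+1/(4s)\ge1/(2s)$ for $s\ge1/4$, this implies $H\le n/16$, so that $H\in\mathcal H$. Theorem 3.1 gives both assertions.

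For (c), put $q=p-d$, $H=\lceil\lambda^{-1/(2s)}\rceil$, $\theta=\sqrt{2e\lambda}$ and $\psi(u)=\cos u-e^{-1/2}$. Given $Y=y$, let a block of $q+1$ coordinates have density

$$1+\theta g(y)\psi(w^Tx)$$

relative to the standard normal law, where $|w|=1$. Its mean is zero and its covariance is $I-\sqrt{2\lambda}\,g(y)ww^T$. Let the remaining $d-1$ coordinates be conditionally independent $N(0,1+\sqrt{2\lambda}\sin2\pi y)$. They carry no information about $w$.

Let $\mathcal S$ be spanned by $w$ and these $d-1$ axes. The component orthogonal to $\mathcal S$ is standard normal and independent of the rest. Also $\Sigma=I$, $M=\lambda P_{\mathcal S}$, and $\theta H^s$ is bounded. Thus the law belongs to $\mathcal P(p,s,\lambda)$.

Let $\mathbb P_w$ be the law of the sample averaged over uniform signs $\varepsilon$. We bound its Fisher information $J$ along any unit-speed great circle of directions $w$. Condition on the responses, and consider a cell containing $l$ points. Write $t_i=w^Tx_i$ and $u_i=\theta\sin(2\pi HY_i)\psi(t_i)$, so that $|u_i|\le1/2$. The cell's likelihood is

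$$L=\tfrac12\Big\{\prod_i(1+u_i)+\prod_i(1-u_i)\Big\}.$$

In a unit direction $v\perp w$, the score is $\sum_i(v^Tx_i)\,\partial_{t_i}\log L$. The $v^Tx_i$ are independent standard normal variables, independent of the $t_i$. Differentiation gives

$$|\partial_{t_i}\log L|\le2\theta|\tanh(\ell_i/2)|,\qquad\ell_i=\sum_{j\ne i}\log\frac{1+u_j}{1-u_j}.$$

Given the sign, the summands are independent. Their means and second moments are $O(\theta^2)$, because $\psi$ has normal mean zero. Therefore $\mathbf E\tanh^2(\ell_i/2)\le C\min\{1,(l-1)\theta^2\}$. Summing over cells and averaging over their binomial counts gives

$$J\le C\min(n\lambda,\ n^2\lambda^2/H).$$

For $\sigma\in\{\pm1\}^q$, let $w_\sigma=(\sqrt{1-\delta^2},\,\delta\sigma/\sqrt q)$, with $\delta$ a small constant multiple of $R$. Neighboring directions make an angle of at most $\pi\delta/\sqrt q$. Integrating the derivative of the square root density along the arc bounds their total variation distance by $\pi\delta\sqrt{J/q}/2\le1/5$.

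By Assouad's lemma [20], every estimator of a uniform $\sigma$ has expected Hamming error at least $2q/5$. Its error is therefore at least $q/5$ with probability at least $1/4$. Subspaces whose indices differ in $j$ places are at distance at least $\delta\sqrt{2j/q}$. Rounding $\check{\mathcal S}$ to the nearest of these subspaces proves (c). □

PROOF OF THEOREM 4.2. Suppose that such an estimator exists. Choose positive integers $A,B$ such that $\beta=A/B$ satisfies

$$\beta<a/(2s),\qquad b-a<1+\beta/2.$$

Since $s\ge1/4$, we also have $\beta<2a$. Choose $\delta\in(0,1/8]$ with

$$2\delta<B\min(a-\beta/2,\ 1+\beta/2+a-b).\tag{A.8}$$

Put $r=A+2B$, $H=N^A$, $q=N^B$ and $p=q+d-1$. We construct a test that contradicts Hypothesis T.

*Step 1: independent copies.* Let $J=\lceil\log N\rceil+1$. Append $J-1$ independent noise tensors to the input, and mix them by an orthogonal matrix with constant first column. This is Gaussian cloning [2]. Given $\xi$, it produces $J$ independent copies, with the signal divided by $\sqrt J$.

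Group the modes of each copy into sets of sizes $A,B,B$. Under the alternative, a copy becomes $H$ matrices of size $q\times q$,

$$T_h=\tau\varepsilon_hww^T+Z_h,\qquad\tau^2=\frac{qN^{-2\delta}}{J\sqrt H}.$$

Here $\varepsilon=\xi^{\otimes A}$, $w=\xi^{\otimes B}/\sqrt q$, and the $Z_h$ have independent standard normal entries. Under the null hypothesis, $T_h=Z_h$.

*Step 2: a regression sample.* Set $\theta=2\sqrt\lambda$ and $\sigma=\tau/\theta$. By (A.8),

$$\sigma^2/(q+n/H)\to\infty.\tag{A.9}$$

For one copy, draw $n$ independent uniform responses $Y_i$ and independent vectors $v_i\sim N(0,I_q)$. Let $V_h$ have as columns the $v_i$ in cell $h$. Let $L_h$ have the corresponding columns $\sin(2\pi HY_i)v_i$.

With probability tending to one, every cell has at most $2n/H+q$ points. Gaussian norm bounds and (A.9) then give $\max_h\|L_h\|\le\sigma$ with probability tending to one. If this fails, discard the copy. Otherwise, use fresh standard normal matrices $Z_h'$ to form

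$$X_h=V_h+\sigma^{-1}T_hL_h+Z_h'(I-\sigma^{-2}L_h^TL_h)^{1/2}.$$

Given all $(Y_i,v_i)$, the noise $\sigma^{-1}Z_hL_h+Z_h'(I-\sigma^{-2}L_h^TL_h)^{1/2}$ has independent standard normal entries. Under the alternative, the columns of the $X_h$ are thus

$$x_i=v_i+\theta g(Y_i)ww^Tv_i+e_i,\qquad e_i\sim N(0,I_q).$$

Up to $o(1)$ in total variation, we have produced $n$ i.i.d. observations with

$$x\mid Y=y\ \sim\ N\big(0,\ 2I+\{2\theta g(y)+\theta^2g(y)^2\}ww^T\big).$$

Append $d-1$ conditionally independent $N(0,1+\theta\sin2\pi Y_i)$ coordinates. Let $\mathcal S$ be spanned by $w$ and the new axes. The component orthogonal to $\mathcal S$ is normal and independent of the rest, so (1.1) and (1.2) hold.

The $d$ nonzero eigenvalues of $M$ are $(1+o(1))\theta^2/2=(2+o(1))\lambda$. Moreover, $\theta H^s\le2$ because $\beta s<a/2$. For large $N$ and every $\xi$, the law therefore belongs to $\mathcal P(p,s,\lambda)$.

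*Step 3: the test.* Run the estimator, within its polynomial time bound, on the samples made from the first $J-1$ copies. For each output, let $\Pi$ be the block of $P_{\check{\mathcal S}}$ belonging to the original $q$ coordinates. If $\Pi\neq0$, use the last copy to compute

$$\chi=\sum_{h=1}^H\frac{\langle T_h,\Pi\rangle^2}{\|\Pi\|_F^2}.$$

Reject if any of these statistics exceeds $H+N^{1/4}\sqrt H$.

Under the null hypothesis, each statistic is $\chi^2_H$ given $\Pi$. The inequality $\Pr(\chi_H^2\ge H+2\sqrt{Hu}+2u)\le e^{-u}$ bounds the type I error by $J\exp(-N^{1/4}/4)=O(N^{-r})$.

Under the alternative, the runs are independent given $\xi$. Each achieves $\rho\le1/2$ with probability at least $1/3$, so at least one does with probability tending to one. For the first such run, $w^T\Pi w\ge3/4$ and $\|\Pi\|_F^2\le d$. Its statistic is noncentral $\chi^2_H$, with noncentrality

$$\vartheta\ge\frac{9H\tau^2}{16d}\ge\frac{9}{16d}N^{1/2}\sqrt H$$

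for large $N$. It has mean $H+\vartheta$ and variance $2H+4\vartheta$. By Chebyshev's inequality, the test rejects with probability tending to one.

Every step takes time polynomial in $N$, which contradicts Hypothesis T. □
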